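\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\alg}{\mathcal{A}}
\newcommand{\nc}{\widehat{\mathcal{A}}}
\newcommand{\df}{\partial}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Coefficients and Branched Rulings]{Coefficients in Legendrian Contact Homology and Branched Rulings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etnyre, Ng, and Sabloff lifted Chekanov's algebra of a Legendrian knot in $\rr^3$ from $\zz/2$ to $\zz[t,t^{-1}]$, and later authors lifted it again to an algebra in which $t$ is not central. We prove that each lift is a strictly stronger invariant than its predecessor, even among knots with the same classical invariants. We also determine exactly when the strongest of the three algebras is acyclic. The criterion is combinatorial, is independent of the coefficient ring, and can be checked in polynomial time.
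\end{abstract}

\maketitle

\section{Introduction}

An oriented Legendrian knot $K$ in the standard contact $\rr^3$ has three classical invariants: its oriented knot type, its Thurston-Bennequin number $tb$, and its rotation number $r$. Chekanov \cite{chv} and Eliashberg \cite{eli} showed that these do not determine $K$, using a differential graded algebra (\textbf{DGA}) $\alg_2(K)$ over $\zz/2$. Etnyre, Ng, and Sabloff \cite{ens} lifted it to a DGA $\alg(K)$ over $\zz[t,t^{-1}]$ and proved that the stable tame isomorphism class of the lift is an invariant. It was later observed that $t$ need not commute with the other generators \cite{eens,nr,en}. This gives the fully noncommutative DGA $\nc(K)$, and a sequence of quotients
$$\nc(K)\longrightarrow\alg(K)\longrightarrow\alg_2(K).$$

The invariance theorems do not say whether the lifts distinguish more knots. In higher dimensions, integer coefficients are known to help \cite{ees}. In $\rr^3$, Lipshitz and Ng \cite{ln} and Bourgeois and Connolly \cite{bc} found torsion in linearized contact homology, while Leverson \cite{lev} showed that the existence of an augmentation does not depend on the field. We know of no earlier pair of knots with the same classical invariants that is separated by one of the three algebras and not by the next.

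Our first goal is to sharpen the theorem of \cite{ens} by showing that its invariant is strictly stronger than Chekanov's. Theorem~\ref{thm:orient} gives infinitely many knots $K$ such that $K$ and its reverse $-K$ have the same classical invariants and the same algebra $\alg_2$, while $\alg(K)$ and $\alg(-K)$ are not stable tame isomorphic.

The most basic question about any of these algebras is whether it is acyclic. Augmentations prevent this, and their existence is equivalent to that of a normal ruling \cite{fuchs,fi,sab}. Ng and Rutherford \cite{nr} extended this criterion to finite-dimensional representations by using rulings of satellites. Such criteria do not decide acyclicity, since Sivek \cite{siv} found a knot whose DGA is not acyclic but has no finite-dimensional representation. For general semifree DGAs, Manolescu and Rozenblyum \cite{mr} showed that acyclicity is undecidable.

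Our second goal is to settle this question for $\nc$. Theorem~\ref{thm:vanish} states that $\nc(K)$ has nonzero homology if and only if the front of $K$ carries a ``branched ruling''. The answer is the same over every nonzero commutative ring, and it can be found in polynomial time. The criterion also holds for $\alg$ and $\alg_2$ once a trefoil summand is added to $K$. It is natural to expect that the trefoil is unnecessary, but this is false. Theorem~\ref{thm:nc} gives two knots with the same classical invariants and equivalent, acyclic algebras $\alg$, exactly one of which has acyclic $\nc$. Thus the second lift is strictly stronger too.

Both families of examples use the variable $t$. We do not know whether the signs alone can distinguish two knots in $\rr^3$, or whether acyclicity of $\alg(K)$ is decidable for all $K$.

Section~\ref{sec:basics} fixes conventions. Part I compares $\alg$ with $\alg_2$. Part II proves the vanishing criterion and uses it to compare $\nc$ with $\alg$. The two parts can be read independently.

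\section{Basic Notions}\label{sec:basics}

\subsection{Fronts}
We use the contact form $dz-y\,dx$ and draw fronts in the $xz$ plane. A generic front is a word, read from left to right, in letters $L_k$, $\sigma_k$, and $R_k$. These denote a left cusp, a crossing, and a right cusp on strands $k$ and $k+1$, counted from the top. The vertical strips before, between, and after the letters are the \textbf{gaps}.

A front is \textbf{simple} if all right cusps come at the end, where they join the strands $2i-1$ and $2i$. Any front $K$ is Legendrian isotopic to a simple front $K^s$, obtained as follows. On reaching a right cusp, pull its two strands upward until only previously retired strands lie above them. Then \textbf{retire} the pair: let it run undisturbed to the far right, and close it there.

The \textbf{$2$-copy} of an arc in a front consists of the arc and a small vertical translate of it. If all strands are doubled and $j=2k-1$, then
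\begin{equation}\label{eq:copy}
L_k\mapsto L_jL_{j+2}\sigma_{j+1},\qquad
\sigma_k\mapsto\sigma_{j+1}\sigma_j\sigma_{j+2}\sigma_{j+1},\qquad
R_k\mapsto\sigma_{j+1}R_{j+2}R_j.
\end{equation}
Let $T=L_1L_3\sigma_2^3R_1R_1$ be the right-handed trefoil. A front for $K\#T$ is obtained by replacing the last letter of $K$ by $L_3\sigma_2^3R_1R_1$.

\subsection{The Three Algebras}
We use Ng's description of the DGA of a simple front \cite[Sections 2.2 and 2.3]{cli}, with a base point as in \cite{en,ln}. Mark one right cusp. Choose a Maslov potential $\mu$: an integer on each strand, constant through crossings, and greater by $1$ on the upper branch of each unmarked cusp. The ring $\nc(K)$ is freely generated by the crossings, the right cusps, and an invertible element $t$ of degree $2r(K)$. A crossing or right cusp on strands $k,k+1$ has degree $\mu_k-\mu_{k+1}$, measured on its left.

The differential counts embedded disks, with a factor $-1$ for each corner that occupies the bottom quadrant of an even crossing. As in \cite{bord}, we count from left to right. In each gap, let $d_{ij}$, for $i<j$, count the half-disks that begin at a left cusp and end on the vertical segment from strand $i$ to strand $j$. At $L_k$ we have $d_{k,k+1}=1$, and the other entries involving the new strands are zero. At a crossing $\sigma_k$ labeled $a$, the entries that change are $d'_{k,k+1}=0$ and
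\begin{equation}\label{eq:rec}
\begin{aligned}
d'_{ik}&=d_{i,k+1}+d_{ik}a, & d'_{i,k+1}&=d_{ik} &&(i<k),\\
d'_{kj}&=d_{k+1,j}, & d'_{k+1,j}&=d_{kj}-(-1)^{|a|}a\,d_{k+1,j} &&(j>k+1).
\end{aligned}
\end{equation}
Here and below, primes refer to the right side of a crossing. The differential is
\begin{equation}\label{eq:diff}
\df a=\begin{cases}
d_{k,k+1}&\text{if $a$ is a crossing,}\\
1+d_{k,k+1}&\text{if $a$ is an unmarked right cusp,}\\
\tau+d_{k,k+1}&\text{if $a$ is the marked cusp.}
\end{cases}
\end{equation}
The element $\tau$ is $t$ or $t^{-1}$, and reversing the orientation of $K$ inverts it.

Making $t$ central gives $\alg(K)$. Setting $t=1$ and reducing modulo $2$ gives $\alg_2(K)$. Up to stable tame isomorphism, all three are Legendrian isotopy invariants \cite{chv,ens,en}. Our $\alg(K)$ differs from that of \cite{ens} by rescaling generators by units of $\zz[t,t^{-1}]$, which affects none of the arguments below. A DGA is \textbf{acyclic} if its homology vanishes, or equivalently if $1$ is a boundary.

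One computation will be needed twice. Take four consecutive strands, numbered $1$ to $4$, with $d_{12}=d$, $d_{34}=1$, and no other nonzero entries among them. By \eqref{eq:rec}, three crossings $a_1,a_2,a_3$ of degree $0$ between the middle strands turn these two entries into $dP$ and $-P'$, where
$$P=a_1+a_3+a_1a_2a_3,\qquad P'=a_1+a_3+a_3a_2a_1.$$

\begin{lemma}\label{lem:trefoil}
The following hold in any ring.
\begin{enumerate}
\item If $P'=1$ and $P=\lambda$, then $u=a_1$ and $v=1+a_2a_1$ satisfy $uv=\lambda vu$.
\item If $u$ and $v$ are invertible, then $a_1=u$, $a_2=(v-1)u^{-1}$, $a_3=(1-u)v^{-1}$ give $P'=1$ and $P=uvu^{-1}v^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the identities $(1+a_1a_2)P'=Pv$, $\ (1+a_1a_2)u=uv$, and $P'=u+a_3v$.
\end{proof}

\bigskip
\begin{center}{\bf Part I\\ The Algebra over $\zz[t,t^{-1}]$}\end{center}
\medskip

\noindent
Chekanov's algebra does not depend on the orientation of a knot. In this part we show that $\alg$ does, even when the classical invariants do not.

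\section{Detecting Orientations}\label{sec:orient}

\begin{theorem}\label{thm:orient}
There are pairwise non-isotopic oriented Legendrian knots $K_m$, $m\ge2$, with the following properties.
\begin{enumerate}
\item $K_m$ and $-K_m$ have the same classical invariants.
\item $\alg(K_m)$ and $\alg(-K_m)$ become identical on setting $t=1$ or $t=-1$. In particular, $\alg_2(K_m)=\alg_2(-K_m)$.
\item $\alg(K_m)$ and $\alg(-K_m)$ are not stable tame isomorphic.
\end{enumerate}
\end{theorem}

The idea is that $t$ deforms the augmentation variety of the trefoil into a quantum torus, and that reversing the orientation inverts the deformation parameter. (For Poisson structures in contact homology, see \cite{linf}.) The trefoil has a symmetry that undoes this inversion. We break the symmetry by making linearized homology jump, in different degrees, along two curves in the variety. The use of a clasp to produce such a jump comes from \cite{ln}.

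\subsection{The Knots}
Consider the word
$$W=L_1L_3L_5L_7\;\sigma_4\,(\sigma_2\sigma_3\sigma_3\sigma_2)\,\sigma_4\,(\sigma_6\sigma_5\sigma_5\sigma_6)\,\sigma_4,$$
whose crossings we label $a_1,p_1,\dots,p_4,a_2,q_1,\dots,q_4,a_3$ in order. Define two arcs, each with both endpoints on the left, by
$$Z_m=L_2L_4\cdots L_{2m}R_1^{m+1},\qquad Z'_m=L_2\sigma_2L_4\cdots L_{2m}R_1^{m+1}.$$
To form $K_m$, close the top four strands of $W$ with the $2$-copy of $Z_{m+1}$ and the bottom four with the $2$-copy of $Z_m'$. Draw all right cusps at the end, so that the front is simple, and mark the top one.

On the eight strands at the left of $W$, put
$$\mu=(2m+4,\ 2m+3,\ 1,\ 0,\ 0,\ -1,\ 1-2m,\ -2m).$$
This extends to a potential that jumps by $1$ at every cusp, including the marked one. Hence $r(K_m)=0$. We have
\begin{equation}\label{eq:deg}
\begin{aligned}
|p_1|=-|p_4|&=2m+2,& |p_2|=-|p_3|&=2m+3,\\
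|q_1|=-|q_4|&=2m-2,& |q_2|=-|q_3|&=2m-1.
\end{aligned}
\end{equation}
The crossing of $Z'_m$ doubles to crossings of degrees $0,1,1,2$. All other crossings have degree $0$, and the right cusps have degree $1$.

\begin{lemma}\label{lem:invert}
$K_m$ is a knot, and it is smoothly isotopic to $-K_m$.
\end{lemma}

\begin{proof}
Closing $W$ by four right cusps gives the trefoil $T$ together with two circles, each of which encircles two parallel strands of $T$. We obtain $K_m$ by joining each circle to $T$ with a band, so $K_m$ is a knot. The cores of the bands are $Z_{m+1}$ and $Z'_m$. Both are stabilizations of $Z_m$, so they are smoothly isotopic as framed arcs, and we may use $Z_{m+1}$ for both.

Let $\rho_x,\rho_y,\rho_z$ be the half turns about the coordinate axes. Slide the foot of each band along $T$ until it is next to its circle. Then $K_m$ is obtained from $T$ by inserting a tangle $M$ in the upper two strands between $a_1$ and $a_2$, and the tangle $\rho_x(M)$ in the lower two strands between $a_2$ and $a_3$. The tangle $M$ is made from two horizontal strands, a circle around them, and a twisted band from the top of the circle to the upper strand. The core of this band crosses nothing in the diagram. So we may take the circle to be round in the plane $x=0$, and the band to be a helicoid about the $z$ axis. In this position, $\rho_z(M)=M$.

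Now center $T$ at $a_2$. The half turn $\rho_y=\rho_x\rho_z$ preserves $T$ and exchanges the two inserted tangles, so it preserves $K_m$. It fixes just the two points of $K_m$ over $a_2$, and hence reverses the orientation.
\end{proof}

\subsection{The Degree Zero Quotient}
Let $B(K_m)$ be the quotient of $\alg(K_m)$ by the ideal generated by all boundaries and all homogeneous elements of nonzero degree. This construction is functorial for DGA maps. Set $\lambda=-\tau^{-1}$, $u=a_1$, and $v=1+a_2a_1$.

\begin{lemma}\label{lem:B}
$B(K_m)=\zz[t,t^{-1}]\langle a_1,a_2,a_3\rangle/(P=\lambda,\ P'=1)$. The same holds for $-K_m$ with $\lambda^{-1}$ in place of $\lambda$.
\end{lemma}

\begin{proof}
Set the generators of nonzero degree equal to zero in \eqref{eq:rec}. The crossings $p_i$ and $q_i$ then have no net effect, so at the end of $W$,
$$d_{12}=1,\qquad d_{34}=P,\qquad d_{56}=-P',\qquad d_{78}=1.$$
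Call the entry between the two copies of a strand of $Z_{m+1}$ or $Z'_m$ its weight. A doubled left cusp with crossing $x$ produces an upper strand of weight $x$ and a lower strand of weight $-x$. At the doubled crossing of $Z'_m$, let $z$ be the generator of degree $0$. The two generators of degree $1$ have differentials $1+xz$ and $1+zx$, and the weights become $-x$ and $x$. In either case the two weights are opposite.

A doubled right cusp with crossing $y$ joins strands of weights $w$ and $w'$, and the entries between these two pairs vanish. It imposes $1+wy=0$ and $1-yw'=0$, that is, $w'=y^{-1}=-w$. At the marked cusp we get $w'=y^{-1}=\lambda w$ instead. Following the two arcs, we find that all of the new generators equal units of $\zz[t,t^{-1}]$, and that the remaining relations are $P=\lambda$ and $P'=1$.
\end{proof}

For either orientation, the graded augmentations $\epsilon:\alg\to\cc$ with $\epsilon(t)=-1$ are therefore the points of the surface
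$$Y=\{a_1+a_3+a_1a_2a_3=1\}\subset\cc^3.$$

\begin{lemma}\label{lem:jump}
The linearized homology at $\epsilon\in Y$ is nonzero in degree $2m+3$ if and only if $\epsilon(u)=0$. It is nonzero in degree $2m-1$ if and only if $\epsilon(v)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:deg}, $p_2$ and $q_2$ are the only generators in these degrees, and there are none in degrees $2m+4$ and $2m$. From \eqref{eq:rec},
$$\df p_2=-p_1a_1,\qquad \df q_2=(1+a_2a_1+p_3p_2)q_1.$$
These linearize to $-\epsilon(u)p_1$ and $\epsilon(v)q_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orient}]
Part (1) follows from Lemma~\ref{lem:invert} and $r=0$, and part (2) from \eqref{eq:diff}. The $K_m$ are distinct because $2m+3$ is the highest degree in which linearized homology occurs.

Suppose that (3) fails. Compose the stable tame isomorphism with the inclusion into one stabilization and the projection from the other. This gives a DGA map $\phi:\alg(K_m)\to\alg(-K_m)$ over $\zz[t,t^{-1}]$. Stabilization adds an acyclic summand to each linearized complex, so $\epsilon$ and $\epsilon\circ\phi$ have the same linearized homology for every $\epsilon\in Y$. By Lemma~\ref{lem:jump}, $\phi(u)$ and $\phi(v)$ define regular functions on $Y$ with the same zero sets as $u$ and $v$, respectively.

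The set $\{uv\ne0\}\subset Y$ is a torus $(\cc^*)^2$ with coordinates $u,v$. The two functions do not vanish there, so they are Laurent monomials. Restrict them to the curve $(s,0,1-s)$, on which $(u,v)=(s,1)$, and to the curve $(1,s-1,0)$, on which $(u,v)=(1,s)$. Letting $s\to0$ shows that
\begin{equation}\label{eq:mono}
\phi(u)=c\,u^i,\qquad \phi(v)=c'v^j\qquad\text{on $Y$, with $i,j>0$ and $cc'\neq0$.}
\end{equation}

By Lemmas~\ref{lem:trefoil} and \ref{lem:B}, the ring $B(-K_m)$ maps to the quantum torus
$$\mathcal{Q}=\cc[\lambda^{\pm1}]\langle u^{\pm1},v^{\pm1}\rangle/(uv=\lambda^{-1}vu),$$
which is free over $\cc[\lambda^{\pm1}]$ on the monomials $v^lu^k$. The relation $uv=\lambda vu$ holds in $B(K_m)$, so the images $U,V\in\mathcal{Q}$ of $\phi(u),\phi(v)$ satisfy
$$UV-VU=(\lambda-1)VU.$$
Modulo $\lambda-1$, the ring $\mathcal{Q}$ is commutative and $U,V$ are given by \eqref{eq:mono}. Modulo $(\lambda-1)^2$, the left side is thus
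$$cc'(\lambda^{-ij}-1)v^ju^i\equiv-ij\,cc'(\lambda-1)v^ju^i,$$
and the right side is $cc'(\lambda-1)v^ju^i$. Hence $ij=-1$, which contradicts \eqref{eq:mono}.
\end{proof}

\bigskip
\begin{center}{\bf Part II\\ The Fully Noncommutative Algebra}\end{center}
\medskip

\noindent
We state the vanishing criterion in Section~\ref{sec:rulings} and prove it in Section~\ref{sec:proof}. In Section~\ref{sec:nc} we use the same tools to construct knots that $\nc$ distinguishes and $\alg$ does not.

\section{Branched Rulings}\label{sec:rulings}

A normal ruling \cite{cp,fuchs} matches the strands of each gap in pairs. We allow a strand to have several partners, so that the matching becomes a graph. We write $ij$ for the edge $\{i,j\}$.

At a crossing $\sigma_k$ among $n$ strands, order the other strands by
$$k+2\prec\cdots\prec n\prec1\prec\cdots\prec k-1.$$
A \textbf{pass} consists of an edge other than $\{k,k+1\}$ on the left and, on the right, its image under the transposition of $k$ and $k+1$. A \textbf{switch} consists of two edges $\{a,k\}$ and $\{b,k+1\}$ with $b\prec a$, both taken on both sides. The condition $b\prec a$ is the usual normality condition.

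\begin{definition}\label{defn:ruling}
A \textbf{branched ruling} of a front assigns to each gap a graph on its strands, subject to two conditions.
\begin{enumerate}
\item The two strands of a cusp are joined to each other and to no other strand. On the remaining strands, the graphs on the two sides of the cusp agree.
\item At a crossing, every edge on either side belongs to a pass or a switch all of whose edges are present.
\end{enumerate}
\end{definition}

An edge may belong to several passes and switches at once.

\begin{theorem}[Vanishing Theorem]\label{thm:vanish}
For any generic front of a Legendrian knot $K$, the following are equivalent.
\begin{enumerate}
\item The front has a branched ruling.
\item For every nonzero commutative ring $\kk$, the DGA $\nc(K)\otimes\kk$ is not acyclic.
\item $\nc(K)$ is not acyclic.
\item $\alg_2(K\#T)$ is not acyclic.
\item $\alg(K\#T)$ is not acyclic.
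\end{enumerate}
\end{theorem}

If (3) fails, then every $\nc(K)\otimes\kk$ is acyclic. So acyclicity over $\zz/2$, or over any one nonzero commutative ring, implies acyclicity over all of them. We defer the proof and first record a consequence.

\begin{corollary}\label{cor:poly}
Acyclicity of $\nc(K)$ can be decided in time polynomial in the number $N$ of crossings and cusps of a front of $K$.
\end{corollary}

\begin{proof}
Start with the complete graph in every gap. Repeatedly delete an edge of one of three kinds: next to a cusp, one that joins a cusp strand to a third strand; next to a cusp, one between two other strands whose counterpart across the cusp is missing; next to a crossing, one that belongs to no pass or switch whose edges are all present. By induction, no edge of any branched ruling is ever deleted. When the process stops, what remains is a branched ruling provided that the two strands of each cusp are still joined. Otherwise there is none. There are $O(N^3)$ edges, and each can be tested in $O(N)$ steps.
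\end{proof}

\section{Proof of the Vanishing Theorem}\label{sec:proof}

We pass between DGAs and rulings through families of filtered complexes. These are modeled on Morse complex sequences \cite{hr} and on the sheaves of \cite{stz,nrssz}, though no sheaf theory is needed. In rank one, the graph that we attach to a filtered complex is Barannikov's pairing \cite{bar,cp}. Here we assume neither finite rank nor field coefficients.

\subsection{From the Algebra to a Sheaf}
By a complex we mean an abelian group with an endomorphism $\delta$ of square zero.

\begin{definition}\label{defn:sheaf}
A \textbf{sheaf} on a front assigns to each gap with $n$ strands a complex $C$ with subcomplexes $0=F_0\subset\cdots\subset F_n=C$, together with the following identifications.
\begin{enumerate}
\item The two sides of $\sigma_k$ have the same complex and the same $F_j$ for $j\neq k$. Moreover $F_k\cap F'_k=F_{k-1}$ and $F_k+F'_k=F_{k+1}$.
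\item At $L_k$ or $R_k$, the side with more strands has an acyclic subcomplex $N$ with $F_{k+1}=F_{k-1}\oplus N$. The other side is $C/N$, filtered by the images of the $F_j$ for $j\ne k,k+1$.
\end{enumerate}
\end{definition}

The definition is symmetric under reflection of the $x$ axis. Since $C=0$ at the far left, every $C$ is acyclic. The \textbf{stalk} of strand $j$ is $H(F_j/F_{j-1})$. The identifications above carry stalks isomorphically along strands, and the connecting homomorphism of $N$ carries them around a cusp. We call these isomorphisms \textbf{transport}. A sheaf on a knot is \textbf{nonzero} if one stalk, and hence every stalk, is nonzero.

\begin{lemma}\label{lem:bundle}
Suppose that $p$ consecutive strands cross the next $q$ strands, each pair exactly once. Then the subquotient of $C$ belonging to these $p+q$ strands is a direct sum $X_p\oplus Y_q$ of filtered complexes. Its filtration is $X_\bullet$ followed by $X_p\oplus Y_\bullet$ on the left, and $Y_\bullet$ followed by $X_\bullet\oplus Y_q$ on the right.
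\end{lemma}

\begin{proof}
The regions of the diagram form a grid of subcomplexes $G_{ij}$ with $G_{00}=0$. Each small square is both a pullback and a pushout, and hence so is each rectangle. Thus $G_{ij}=G_{i0}\oplus G_{0j}$.
\end{proof}

\begin{proposition}\label{prop:taut}
Let $A$ be $\nc(K)$ or $\alg(K)$. Any front of $K$ has a sheaf with stalks $H(A)$. If $A=\alg(K)$, this is a sheaf of $\zz[t,t^{-1}]$-modules in which every transport map is multiplication by a unit of $\zz[t,t^{-1}]$.
\end{proposition}

\begin{proof}
We work first on $K^s$. In each gap, let $s_j=(-1)^{\mu_j}$, let $F_j=e_1A\oplus\cdots\oplus e_jA$, and put
\begin{equation}\label{eq:delta}
\delta(e_jx)=\sum_{i<j}s_i\,e_i\,d_{ij}x-s_j\,e_j\,\df x.
\end{equation}
A left cusp adds the cone of an isomorphism as a direct summand. At a crossing $a$, change basis to
\begin{equation}\label{eq:basis}
e'_k=e_{k+1}+e_ka,\qquad e'_{k+1}=e_k.
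\end{equation}
In $\delta(e'_kx)$, the terms $s_ke_kd_{k,k+1}x$ and $-s_ke_k(\df a)x$ cancel. Since $s_ks_{k+1}=(-1)^{|a|}$, substitution shows that $\delta$ has the form \eqref{eq:delta} in the new basis, with the entries $d'_{ij}$ of \eqref{eq:rec}. By induction $\delta^2=0$, and Definition~\ref{defn:sheaf} holds at crossings and left cusps.

At a right cusp, the connecting map between the two stalks is left multiplication by $\pm[d_{k,k+1}]$. By \eqref{eq:diff}, this is $\pm1$ or $\pm\tau$. So each retired pair has an acyclic subquotient. To obtain a sheaf on the original front, divide $C$ in each gap by the subcomplex belonging to the retired strands. Lemma~\ref{lem:bundle}, applied to a pair as it is pulled upward, gives condition (2) at right cusps.
\end{proof}

\subsection{From a Sheaf to a Ruling}

\begin{proposition}\label{prop:ruling}
A front that has a nonzero sheaf has a branched ruling.
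\end{proposition}

\begin{proof}
In each gap, join strands $i<j$ if
\begin{equation}\label{eq:edge}
F_i\cap\delta F_j\not\subset F_{i-1}+\delta F_{j-1}.
\end{equation}
There are two equivalent conditions. The first is
\begin{equation}\label{eq:edge2}
F_j\cap\delta^{-1}F_i\not\subset F_{j-1}+\delta^{-1}F_{i-1}.
\end{equation}
The second is that the kernel of $H(F_i)\to H(F_j)$ is not contained in the sum of the image of $H(F_{i-1})$ and the kernel of $H(F_i)\to H(F_{j-1})$.

\smallskip
\textbf{Step 1: cusps.} For $j\neq k$, the map from $F_j$ to its image in $C/N$ is a quasi-isomorphism. By the homological form of \eqref{eq:edge}, the edges that avoid $k$ and $k+1$ agree on the two sides. If $i<k$, then $F_i\cap\delta F_{k+1}\subset\delta F_{k-1}$, so $i$ is joined to neither cusp strand. Every cycle in $F_{k+1}$ lies in $F_{k-1}+\delta N$, so the same is true of any $j>k+1$. Finally, \eqref{eq:edge} holds for the pair $k,k+1$ exactly when $H(N\cap F_k)\neq0$, and this group is a stalk.

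\smallskip
\textbf{Step 2: the edges at a crossing.} Edges that avoid $k$ and $k+1$ are defined without reference to $F_k$, so they form passes. The edge $\{k,k+1\}$ is absent, because
$$F_k\cap\delta F_{k+1}=\delta F_k+(F_k\cap\delta F'_k)\subset\delta F_k+F_{k-1}.$$
Write $E=F_{k+1}/F_{k-1}=X\oplus Y$, where $X$ and $Y$ are the images of $F_k$ and $F'_k$. Let $E_a\subset E$ be the image of $F_{k+1}\cap\delta F_a$ if $a>k$, and of $F_{k+1}\cap\delta^{-1}F_a$ if $a<k$. Since $C$ is acyclic,
\begin{equation}\label{eq:chain}
\delta E=E_{k+1}\subset\cdots\subset E_n=E_0\subset\cdots\subset E_{k-1}=\ker(\delta|_E).
\end{equation}
Let $S_k,S_{k+1}$ be the sets of strands joined to $k,k+1$ on the left, and $S'_k,S'_{k+1}$ those on the right. Use \eqref{eq:edge} for $a>k+1$ and \eqref{eq:edge2} for $a<k$. The modular law gives
\begin{align*}
a\in S_k&\iff X\cap E_a\not\subset E_{a-1},& a\in S_{k+1}&\iff E_a\not\subset X+E_{a-1},\\
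a\in S'_k&\iff Y\cap E_a\not\subset E_{a-1},& a\in S'_{k+1}&\iff E_a\not\subset Y+E_{a-1}.
\end{align*}
By symmetry, it remains to show that an edge on the left that is not in a pass is in a switch. Below, $x,x'$ denote elements of $X$, and $y,y'$ elements of $Y$.

\smallskip
\textbf{Step 3: the case $a\in S_k\setminus S'_{k+1}$.} There is a pair $(x,y)$ with $x\in E_a\setminus E_{a-1}$ and $x+y\in E_{a-1}$. Choose it so that $x+y$ lies in the earliest possible term $E_b$ of \eqref{eq:chain}. This term is not $\delta E$, since otherwise $x\in\delta X\subset E_{a-1}$. So $b$ is a strand and $b\prec a$. We have $y\in E_a\setminus E_{a-1}$, and thus $a\in S'_k$.

If $b\notin S'_{k+1}$, then some $x+y'$ lies in $E_{b-1}$. If $b\notin S_{k+1}$, then some $x'+y$ lies in $E_{b-1}$, and $x'\in E_a\setminus E_{a-1}$. Either contradicts the choice of $b$. So the switch on $a$ and $b$ is present.

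\smallskip
\textbf{Step 4: the case $b\in S_{k+1}\setminus S'_k$.} Choose $x+y\in E_b$ outside $X+E_{b-1}$. Since $Y\cap E_b\subset E_{b-1}$, we have $y\notin E_b$. But $y$ is a cycle, so $y\in E_a\setminus E_{a-1}$ for some $a\succ b$. The same then holds for $x$, so $a\in S_k\cap S'_k$.

If $b\notin S'_{k+1}$, then some $x+y'$ lies in $E_{b-1}$. This gives $y-y'\in Y\cap E_b\subset E_{b-1}$, and so $x+y\in E_{b-1}$, a contradiction. Again the switch on $a$ and $b$ is present.
\end{proof}

\subsection{From a Ruling to a Representation}

\begin{proposition}\label{prop:rep}
If a front of $K$ has a branched ruling, then for every nonzero commutative ring $\kk$ there are a $\kk$-module $V\ne0$ and a unital algebra map $\rho:\nc(K)\otimes\kk\to\mathrm{End}_\kk(V)$ with $\rho\circ\df=0$.
\end{proposition}

\begin{proof}
The ruling extends to $K^s$ by passes, so assume that the front is simple. For an edge $i<j$, let $C_{ij}$ be the free $\kk$-module on $x_i$ and $x_j$, placed in filtration levels $i$ and $j$, with $\delta x_j=x_i$. To a gap with graph $G$, assign the sum $C_G$ of countably infinitely many copies of $C_{ij}$ for each edge of $G$. A left cusp adds a direct summand.

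Consider a crossing. For a pass, one module $C_{ij}$ carries both filtrations. For a switch, take the sum of the modules of its two edges, and let $F'_k$ be spanned by $F_{k-1}$ and $x_k+x_{k+1}$. With this second filtration, the complex is again the sum of the modules of the same two edges. To see this, replace $x_k$ by $x_k+x_{k+1}$. If $a$ and $b$ are both above or both below the crossing, so that $b<a$, also replace $x_a$ by $x_a+x_b$.

Now add up countably infinitely many copies of each pass and switch that is present. By Definition~\ref{defn:ruling}, the sum is isomorphic to $C_G$ with one filtration and to $C_{G'}$ with the other. We obtain a nonzero sheaf in which $\delta F_j\subset F_{j-1}$, so the stalks are the modules $F_j/F_{j-1}$.

Cut $K$ at the marked cusp. Along the resulting arc, identify all stalks with one module $V$ so that transport along strands is the identity, and so that $\delta$ induces $s_k$ at each $L_k$ and $-s_k$ at each unmarked $R_k$. Working from left to right, we choose lifts $e_j:V\to F_j$ of these identifications, and values of $\rho$, such that
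$$\delta e_j=\sum_{i<j}s_i\,e_i\,\rho(d_{ij}).$$
At a left cusp, take the lifts that land in the new summand. At a crossing $a$, let $\rho(a)$ be the unique endomorphism for which $e_{k+1}+e_k\rho(a)$ lands in $F'_k$. Since $\delta F_{k+1}=\delta F_k+\delta F'_k\subset F_{k-1}$, we have $\rho(\df a)=\rho(d_{k,k+1})=0$. The change of basis \eqref{eq:basis} then reproduces \eqref{eq:rec}.

At the right end, $\rho(d_{k,k+1})$ is $-1$ at each unmarked cusp and is some invertible $w$ at the marked one. Send $\tau$ to $-w$ and all right cusps to $0$. Then $\rho\circ\df$ vanishes on generators, and so everywhere by the Leibniz rule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
Proposition~\ref{prop:rep} shows that (1) implies (2), and (2) includes (3). Propositions~\ref{prop:taut} and \ref{prop:ruling} show that (3) implies (1). They also show that (5) implies (1): a sheaf on $K\#T$ restricts to one on $K$, since its complex just before the trefoil is acyclic and has two strands. Clearly (4) implies (5).

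Finally, assume (1). Mark the last cusp of $K$, and take $V$, $\rho$, and $w$ as above with $\kk=\zz/2$. In $K\#T$, mark the first of the two new right cusps. To extend $\rho$ to $\alg_2(K\#T)$, we must solve $wP=1$ and $P'=1$. Replace $V$ by $\bigoplus_{n\in\zz}V$. Let $u$ act as $w^{-n}$ on the $n$th summand, and let $v$ be the shift $n\mapsto n+1$. Then $uvu^{-1}v^{-1}=w^{-1}$, so Lemma~\ref{lem:trefoil} gives a solution. This proves (4).
\end{proof}

\section{The Effect of Making $t$ Central}\label{sec:nc}

\begin{theorem}\label{thm:nc}
There are oriented Legendrian knots $K$ and $K'$ with the same classical invariants such that:
\begin{enumerate}
\item $\alg(K)$ and $\alg(K')$ are acyclic and stable tame isomorphic;
\item $\nc(K')$ is acyclic, but $\nc(K)$ is not.
\end{enumerate}
\end{theorem}

Together with the Vanishing Theorem, this has a consequence for Chekanov's original invariant.

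\begin{corollary}
There is a Legendrian knot $K$ such that $\alg_2(K)$ is acyclic but $\alg_2(K\#T)$ is not.
\end{corollary}

Our knots consist of a long band with a tangle at each end. A sheaf determines a map $f$ between the two sides of the band. One end forces $f^2=0$, and the other forbids $f$ to be nilpotent. The two ends identify the source of $f$ with its target in ways that differ by $t$, so they conflict when $t$ is central.

\subsection{The Knots}
We draw fronts with \textbf{thin} and \textbf{thick} arcs, where a thick arc stands for its $2$-copy. For $e=0,1$, let $\Gamma_e$ be the word obtained by reading down the first column of the table below. The three left cusps create the strands $v',v$, then $a',a$, then $b',b$, with the primed strand on top. The strands $v,v'$ are thin and the others are thick. Each row lists the strands, from the top, after its letters. The last two columns will be used in Section~\ref{ssec:ruling}.
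$$
\begin{array}{l|l|l|l|l}
\text{letters}&e=0&e=1&\text{graph}&\text{switch}\\ \hline
L_1L_3\sigma_2&v'a'v\,a&v'a'v\,a&12,13,34&12,34\\
L_5\sigma_4&v'a'v\,b'a\,b&v'a'v\,b'a\,b&12,13,35,46&\\
\sigma_3&v'a'b'v\,a\,b&v'a'b'v\,a\,b&12,13,45,46&13,46\\
\sigma_2^e&v'a'b'v\,a\,b&v'b'a'v\,a\,b&12,13,45,46&\\
\sigma_3\sigma_2\sigma_1\sigma_4\sigma_3\sigma_2&v\,a\,v'a'b'b&v\,a\,v'b'a'b&12,16,34,35&\\
\sigma_2&v\,v'a\,a'b'b&v\,v'a\,b'a'b&12,16,24,35&12,35\\
\sigma_3&v\,v'a'a\,b'b&v\,v'b'a\,a'b&12,16,23,45&\\
\sigma_3^e&v\,v'a'a\,b'b&v\,v'a\,b'a'b&12,16,23,45&23,45\ (e=1)\\
R_4&v\,v'a'b&v\,v'a\,b&12,14,23&
\end{array}
$$
In both cases, $\Gamma_e$ consists of one thin arc and one thick arc. At its right end we regard the adjacent strands $v,v'$ as a single thick strand, so that three thick strands emerge.

Let $J$ be the front of a knot, oriented downward at its last cusp. Let $J^\circ$ be its word with the last letter deleted and all indices raised by one. Define a tangle on three thick strands by
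$$\Theta=J^\circ\,\sigma_1\sigma_3R_2.$$
It joins strands $1$ and $2$ on the left, joins strands $1$ and $2$ on the right by an arc in which $J$ is tied, and carries strand $3$ across. Let $\overline{\Gamma}_1$ be the left-right reflection of $\Gamma_1$, and let $K(J)$ be the front
$$\Gamma_0\,\Theta\,\overline{\Gamma}_1$$
with all thick arcs doubled. The thick pieces form a single arc from the pair $v,v'$ of $\Gamma_0$ to the pair $v,v'$ of $\overline\Gamma_1$. We call its $2$-copy the \textbf{band}. The thin arcs cap off the two ends of the band, so $K(J)$ is a knot. We orient it to the right along the strand $v$ of $\Gamma_0$.

\begin{lemma}\label{lem:classical}
The classical invariants of $K(J)$ depend only on the oriented knot type of $J$ and on $tb(J)$.
\end{lemma}

\begin{proof}
The band follows the contact framing, which proves the claim for the knot type. Its two sides are oppositely oriented. So a doubled crossing has total writhe $0$, while a doubled cusp consists of an upward cusp, a downward cusp, and a positive crossing. Neither contributes to $tb$ or $r$.
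\end{proof}

\subsection{A Branched Ruling}\label{ssec:ruling}

\begin{proposition}\label{prop:exists}
If $J$ has a branched ruling, then so does $K(J)$.
\end{proposition}

\begin{proof}
Write $i^+,i^-$ for the upper and lower copies of a thick strand $i$, and put $i^\pm=i$ if $i$ is thin. Call the edge $i^+i^-$ of a thick strand its \textbf{rung}. A branched ruling of a tangle induces one on the doubled tangle, as the union of three families of edges. The first is the given ruling on the strands $i^+$, and the second is the given ruling on the strands $i^-$. Both pass at all additional crossings. The third consists of the rungs, which pass through doubled crossings and switch at the crossing of each doubled cusp.

The table gives a branched ruling of $\Gamma_e$. Its last column lists the switches, and all remaining edges belong to passes. After doubling, the graph on the three emerging thick strands consists of the rungs, the two edges $1^-2^\pm$, and the two edges $1^+3^\pm$. It is the same for $e=0$ and $e=1$, so it suffices to carry it across $\Theta$.

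Use the doubled ruling of $J$ on $J^\circ$. We arrive at five thick strands, with the rungs and the edges
$$1^-4^\pm,\qquad 1^+5^\pm,\qquad 2^+3^+,\qquad 2^-3^-.$$
Let the rungs pass through the doubled crossings $\sigma_1$ and $\sigma_3$. In the doubled $\sigma_1$, for $c=\pm$, let each listed edge at $1^c$ switch with $2^c3^c$ where $1^c$ crosses $2^c$. In the doubled $\sigma_3$, let $1^-4^c$ switch with $2^c3^c$ where $3^c$ crosses $4^c$. These switches are allowed because the edges are nested. At all other crossings the edges pass. Each doubled crossing thus returns the same graph. Strands $2^\pm,3^\pm$ are joined only among themselves, and the doubled $R_2$ removes them. This leaves the graph with which we began.
\end{proof}

\subsection{Sheaves on the Band}
Fix a sheaf on $K(J)$. Forgetting the filtration steps between the two copies of each thick strand gives a sheaf on each undoubled tangle. At crossings this follows from Lemma~\ref{lem:bundle}. At a doubled cusp, take $N$ to be the kernel of the two successive quotients.

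At each point of the band, let $f$ be the connecting map from the stalk of the lower copy to the stalk of the upper copy. The stalk of the thick strand vanishes exactly when $f$ is an isomorphism.

\begin{lemma}\label{lem:band}
The connecting map between two adjacent strands commutes with transport, up to sign, when the pair crosses other strands or turns through a doubled cusp of the form \eqref{eq:copy}.
\end{lemma}

\begin{proof}
Crossings are covered by Lemma~\ref{lem:bundle}. At a doubled cusp, let $N_1\subset\cdots\subset N_4$ be the filtered subquotient of the four strands next to the cusps, and let $N_2'$ replace $N_2$ beyond the crossing. The composite of connecting maps
$$H(N_4/N_3)\longrightarrow H(N_3/N_1)=H(N_2/N_1)\oplus H(N_2'/N_1)\longrightarrow H(N_1)$$
is zero. Its first summand is the connecting map of the lower pair followed by transport. Its second is transport followed by the connecting map of the upper pair.
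\end{proof}

Write $H_v$, $H_a$, and so on for the stalks in $\Gamma_e$. Let $\beta:H_a\to H_v$ and $\beta':H_{a'}\to H_{v'}$ be the connecting maps after the first row of the table. That row has the form of a doubled cusp, so $\beta$ and $\beta'$ agree up to transport and sign.

\begin{lemma}\label{lem:ends}
There is a map $g:H_{v'}\to H_a$ such that $f=\beta g$ at the end of $\Gamma_e$. If $e=0$, then $g\beta'=0$. If $e=1$, then $g\beta'$ is injective.
\end{lemma}

\begin{proof}
Let $X_1\subset X_2\subset X_3$ be the first three filtration steps after the third row. Then $\beta'$ is the connecting map of $X_1\subset X_2$. Let $\tilde X_2$ be the second step after the fourth row. By Lemma~\ref{lem:bundle}, the filtration after the fifth row is
$$Y_1\subset Y_2\subset Y_2\oplus X_1\subset Y_2\oplus\tilde X_2\subset Y_2\oplus X_3\subset C,$$
and $\beta$ is the connecting map of $Y_1\subset Y_2$. The next crossing replaces $Y_2$ by a subcomplex $Q$ such that $Q/Y_1$ is a complement to $Y_2/Y_1$ in $(Y_2/Y_1)\oplus X_1$. So $Q/Y_1$ is the graph of a chain map $X_1\to Y_2/Y_1$. Let $g$ be the induced map on homology. Then $f$, the connecting map of $Y_1\subset Q$, equals $\beta g$.

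Put $M=(Y_2\oplus X_2)/Q$. There is an exact sequence
$$0\longrightarrow Y_2/Y_1\longrightarrow M\longrightarrow X_2/X_1\longrightarrow0$$
with connecting map $-g\beta'$. If $e=0$, then $M=F_4/F_2$, and the crossing $\sigma_3$ splits this sequence. Hence $g\beta'=0$.

If $e=1$, then $X_2/X_1\cong X_3/\tilde X_2$. In terms of the filtration just before $R_4$, the surjection above therefore factors as
$$M\longrightarrow F_5/F_3\longrightarrow F_5/F_4=X_3/\tilde X_2.$$
The middle term is acyclic because of the cusp. So the surjection is zero on homology, and $g\beta'$ is injective.
\end{proof}

\begin{proposition}\label{prop:acyclic}
$\alg(K(J))$ is acyclic for every $J$. If the front $J$ contains a zigzag $L_kR_{k\pm1}$, then $\nc(K(J))$ is acyclic as well.
\end{proposition}

\begin{proof}
Take the sheaf of Proposition~\ref{prop:taut} for $A=\alg(K(J))$. All maps are linear over $\zz[t,t^{-1}]$, and transport along $K(J)$ is multiplication by units of that ring. By Lemma~\ref{lem:band}, $f$ is thus a single endomorphism of $H(A)$ along the whole band, up to such units. For the same reason, Lemma~\ref{lem:ends} holds with $\beta$ in place of $\beta'$.

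In $\Gamma_0$ we get $f^2=\beta(g\beta)g=0$. In $\overline\Gamma_1$, the endomorphism $g\beta$ of $H_a$ is injective, while $(g\beta)^3=gf^2\beta=0$. So $H_a=0$ there. Since $a$ is part of the band, $f$ is an isomorphism. As $f^2=0$, we conclude that $H(A)=0$.

Now let $A=\nc(K(J))$, and suppose that $J$ has a zigzag. The two connecting maps between its three thick strands are isomorphisms, and their composite is zero. So the thick stalk vanishes there. By Lemma~\ref{lem:band}, $f$ is an isomorphism all along the band, and $H_a=0$. But $f=\beta g$ factors through $H_a$, so again $H(A)=0$.
\end{proof}

The last ingredient is a standard observation; compare \cite[Section 11.2]{chv} and \cite{dr}.

\begin{lemma}\label{lem:trivial}
If two Legendrian knots have the same $tb$ and $r$, and both have acyclic algebra $\alg$, then these algebras are stable tame isomorphic.
\end{lemma}

\begin{proof}
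The generators can be ordered so that the differential of each involves only earlier ones. Choose $w$ of degree $1$ with $\df w=1$. Stabilize with $\df e_1=e_2$ and $|e_2|=1$, and replace $e_2$ by $e=e_2+w$. Next replace every generator $a\ne e$ by $a-e\,\df a$. This change is triangular, and hence tame. Now $\df e=1$ and all other generators are cycles. By the same change, a further stabilization just adds two cycles in consecutive degrees. So the stable tame isomorphism class depends only on $|t|=2r$ and on $\sum_a(-1)^{|a|}=tb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
Shonkwiler and Vela-Vick \cite{svv} found a Legendrian knot $J$ such that $\alg_2(J)$ is not acyclic and $tb(J)$ is not maximal in its knot type. Then $\nc(J)$ is not acyclic, so $J$ has a branched ruling by Theorem~\ref{thm:vanish}. Take a representative of the same oriented knot type with larger $tb$. By Reidemeister moves, arrange that its last cusp is oriented downward. Then add zigzags to obtain a front $J'$ with $tb(J')=tb(J)$.

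Let $K=K(J)$ and $K'=K(J')$. These have the same classical invariants by Lemma~\ref{lem:classical}. By Proposition~\ref{prop:acyclic}, the algebras $\alg(K)$, $\alg(K')$, and $\nc(K')$ are acyclic, and the first two are stable tame isomorphic by Lemma~\ref{lem:trivial}. By Proposition~\ref{prop:exists} and Theorem~\ref{thm:vanish}, $\nc(K)$ is not acyclic.
\end{proof}

\end{document}
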